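\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\pa=\partial
\let\ep=\epsilon
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\sq}{\mathsf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp thresholds for the Boussinesq system near Couette flow]{Sharp stability thresholds of the two-dimensional Couette flow for Navier--Stokes--Boussinesq systems with unstable or neutral stratification}
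\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability threshold of the Couette flow for analytic perturbations in the two-dimensional Navier--Stokes--Boussinesq system, at every non-positive Richardson number $-R$. For $R>0$ the threshold is $\nu^{\alpha/3}$, where $\alpha=(\sqrt{1+4R}-1)/2$: smaller perturbations stay small and decay, while larger ones can reach size one. For a constant background temperature, the velocity may have a size independent of $\nu$ and the temperature may have size $1/\log(1/\nu)$; the known sizes in Sobolev spaces are $\nu^{1/3}$ and $\nu^{2/3}$. The uniform estimates fail beyond this logarithm, because in the time $\log t$ the temperature follows a porous medium equation which forms shocks. The estimates also hold for $\nu=0$, on time intervals of sharp length. The proof combines a quasi-linearization on dyadic time intervals with an estimate for the Lagrangian displacement.
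\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes--Boussinesq system on $\T\times\R$, with $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{eq:B}
\begin{cases}
\pa_tV+V\cdot\nabla V+\nabla P-\nu\Delta V=\varrho e_2,\qquad \dive V=0,\\
\pa_t\varrho+V\cdot\nabla\varrho-\nu\Delta\varrho=0.
\end{cases}
\end{equation}
The unknowns are the velocity $V$, the temperature $\varrho$ and the pressure $P$. The number $\nu\in[0,1]$ is both the viscosity and the thermal diffusivity.

The pair $V_s=(y,0)$, $\varrho_s=-Ry$ is a steady state with Richardson number $-R$. We assume $R\ge0$. Thus the background temperature is either constant, or the fluid is heated from below and the shear has to suppress convection. The perturbations $u=V-V_s$, $\theta=\varrho-\varrho_s$ and $\omega=\pa_xu^2-\pa_yu^1$ satisfy
\begin{equation}\label{eq:o}
\begin{cases}
\pa_t\omega+y\pa_x\omega+u\cdot\nabla\omega-\nu\Delta\omega=\pa_x\theta,\\
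\pa_t\theta+y\pa_x\theta+u\cdot\nabla\theta-\nu\Delta\theta=Ru^2,\\
(u,\theta)|_{t=0}=(u_\ini,\theta_\ini).
\end{cases}
\end{equation}
The stability threshold problem has two halves.

\smallskip
{\it How large, in terms of $\nu$, may $u_\ini$ and $\theta_\ini$ be for the flow to remain stable? Does stability fail for larger data?}
\smallskip

For $R=0$ and Sobolev data, the first results are in \cite{DWZ,MZZ}. Zhang and Zi \cite{ZZ} reached the sizes $(\nu^{1/3},\nu^{5/6})$ for $(u_\ini,\theta_\ini)$, and Niu and Zhao \cite{NZ} reached $(\nu^{1/3},\nu^{2/3})$. See \cite{CJLM,ZZZ} for recent results in channels. Niu and Zhao also suggested that larger perturbations should be stable in Gevrey classes. This is known when $\theta=0$, by the work of Bedrossian, Masmoudi and Vicol \cite{BM,BMV}. For strong stable stratification, $R<-1/4$, the size $\nu^{1/2}$ of \cite{ZhaiZhao} was improved to $\nu^{1/3}$ in \cite{Kn,RW}, and the inviscid problem was solved up to time $\ep^{-2}$ for Gevrey data of size $\ep$ in \cite{BBCD}. For unstable stratification, Zillinger \cite{Zi} treated temperature gradients of size at most $\nu^{1/3}$. We know of no published nonlinear threshold for a fixed $R>0$, and of no published answer to the second question for $R\geq0$.

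This paper addresses both questions for analytic data. Write $\bar a$ for the average of $a$ in $x$, $a_{\neq}=a-\bar a$, and $\bar u=\overline{u^1}$. Let
\[
\|a\|_{\cA_\lambda}=\sum_{k}\int_\R e^{\lambda(|k|+|\eta|)}|\hat a(k,\eta)|\,d\eta,\qquad
\alpha=\frac{\sqrt{1+4R}-1}{2},
\]
so that $\alpha(1+\alpha)=R$, and set
\[
\mathcal G(T)=T^\alpha,\ \ \iota=0\quad\text{if }R>0;\qquad\quad
\mathcal G(T)=\log(eT),\ \ \iota=1\quad\text{if }R=0 .
\]
We measure regularity in the frame of the mean flow. The \emph{profile} of $a$ is
\[
a^\sharp(t,z,y)=a(t,z+\Gamma(t,y),y),\qquad
\Gamma=ty+\int_0^te^{\nu(t-s)\pa_y^2}\bar u(s)\,ds .
\]

\begin{theorem}\label{thm:main}
Let $R\ge0$ and $\lambda_0>0$. There are $\ep_0,c_*>0$ with the following property. Let $\nu\in[0,1]$, $\kappa\in(0,1]$ and $T_*\in[1,\infty]$ satisfy
\begin{equation}\label{eq:cond}
\kappa\,\mathcal G\big(\min\{T_*,\nu^{-1/3}\}\big)\le1 .
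\end{equation}
Suppose that $\dive u_\ini=0$ and that, for some $\ep\le\ep_0$,
\[
\|\theta_\ini\|_{\cA_{\lambda_0}}\le\ep\kappa,\qquad
\|u_\ini\|_{\cA_{\lambda_0}}\le\begin{cases}\ep\kappa,&R>0,\\ \ep,&R=0.\end{cases}
\]
Then the solution exists for $t\le T_*$. With $B(t)=\kappa\min\{1+t,\nu^{-1/3}\}^\alpha$, it satisfies for every $n$
\begin{gather*}
\|\bar u\|_{C^n}\le C_n\ep(B+\iota),\qquad
\|\bar\theta\|_{C^n}+e^{c_*\nu^{1/3}t}\|\theta_{\neq}^\sharp\|_{C^n}\le C_n\ep B,\\
\frac{\|\omega_{\neq}^\sharp\|_{C^n}}{1+t}+\|(u^1_{\neq})^\sharp\|_{C^n}+(1+t)\|(u^2)^\sharp\|_{C^n}
\le C_n\ep\Big(B+\frac{\iota}{1+t}\Big)e^{-c_*\nu^{1/3}t},
\end{gather*}
where $C_n$ depends only on $n,R,\lambda_0$. In particular, for $\nu>0$ one may take $T_*=\infty$ and
\[
\kappa=\nu^{\alpha/3}\quad\text{if }R>0,\qquad\quad \kappa=1/\log(e\nu^{-1/3})\quad\text{if }R=0,
\]
and then $u,\theta\to0$ uniformly as $t\to\infty$.
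\end{theorem}

For $R>0$, data of size $o(\nu^{\alpha/3})$ therefore stay $o(1)$ for all time. The next theorem shows that this size is exact.

\begin{theorem}\label{thm:inst}
Let $R>0$, and let $\theta_*\in\cA_{\lambda_0}$ satisfy $\pa_x\theta_*\not\equiv0$. There are $c_0,s_0,\delta_0>0$ such that, whenever $0<\delta\le\delta_0$ and $\delta\ge\nu^{\alpha/3}$, the solution with data $(0,\delta\theta_*)$ exists up to $t=(s_0/\delta)^{1/\alpha}$, and at that time
\[
\min\{\|u\|_{L^\infty},\|\theta\|_{L^\infty},\|u\|_{L^2},\|\theta\|_{L^2}\}\ge c_0 .
\]
\end{theorem}

For $R=0$ the mechanism is different. It is described by the equation
\begin{equation}\label{eq:slow}
\pa_\tau\vartheta+\vartheta_{\neq}\,\pa_y\vartheta-(\pa_z^{-1}\pa_y\vartheta_{\neq})\,\pa_z\vartheta=0,\qquad \vartheta|_{\tau=0}=\theta_*,
\end{equation}
in the slow time $\tau=\kappa\log t$.

\begin{theorem}\label{thm:log}
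Let $R=0$ and $\theta_*\in\cA_{\lambda_0}$. For the solution with data $(0,\kappa\theta_*)$, put
\[
\mathcal S(t)=\|\bar u\|_{C^4}+\frac{(1+t)^2}{1+\kappa t}\|(u^2)^\sharp\|_{C^4}+\frac1\kappa\|\theta^\sharp\|_{C^4}.
\]
\begin{enumerate}
\item Let $M,S>0$. Consider a sequence with $\kappa\to0$, $\nu e^{3M/\kappa}\to0$ and $\mathcal S\le S$ on $[0,e^{M/\kappa}]$. Along a subsequence, $\kappa^{-1}\theta^\sharp(e^{\tau/\kappa})$ converges in $C([0,M];C^3_{\rm loc})$ to a solution $\vartheta$ of \eqref{eq:slow}. For $\tau>0$ and $t=e^{\tau/\kappa}$, also $(\kappa t)^{-1}\omega_{\neq}^\sharp\to\pa_z\vartheta$ locally uniformly.
\item Suppose that $\pa_x\theta_*=0$, $\pa_x^2\theta_*\ne0$ and $\pa_y\theta_*<0$ at some point. For every $S$ there are $M,\kappa_0>0$ such that, if $\kappa\le\kappa_0$ and $\nu\le e^{-4M/\kappa}$, there is no solution on $[0,e^{M/\kappa}]$ with $\mathcal S\le S$.
\end{enumerate}
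\end{theorem}

\begin{remark}
If $\|\theta_*\|_{\cA_{\lambda_0}}\le\ep_0$, Theorem \ref{thm:main} bounds $\mathcal S$ by a constant whenever \eqref{eq:cond} holds. So the logarithm in \eqref{eq:cond} is optimal. An example for part (2) is $\theta_*=a(y)(1+\cos x)$ with a Gaussian $a$. For this form of $\vartheta$, \eqref{eq:slow} becomes Burgers' equation $\pa_\tau a+a\pa_ya=0$. Equation \eqref{eq:slow} is the transverse flow equilibrium model of flow in porous media \cite{Yo,MO}.
\end{remark}

\begin{remark}
The stable solutions are far from the Couette flow in vorticity. Section \ref{sec:opt} shows that, at the sizes allowed by Theorem \ref{thm:main}, $\|\omega\|_{L^\infty}$ can reach the order $\nu^{-1/3}$ if $R>0$. If $R=0$, it can reach $\nu^{-M/3}/\log(1/\nu)$ for every $M<1$.
\end{remark}

\begin{remark}
For $\nu=0$, $R=0$ and a temperature of size $\delta\le\ep_0$, Theorem \ref{thm:main} gives a smooth solution up to time $\exp(\ep_0/\delta-1)$. The vorticity is already of order one at time $1/\delta$. By Theorem \ref{thm:log}, this exponential scale is the true duration of the uniform estimates.
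\end{remark}

\begin{remark}
Our data are analytic, so Theorem \ref{thm:main} does not contain the Sobolev results quoted above. For $R=0$, optimality means the loss of uniform profile bounds, and not a departure of size one. We make no claim about the flow after the times in Theorems \ref{thm:inst} and \ref{thm:log}.
\end{remark}

\subsection{Notation}
Superscripts on vector fields denote components, and $\nabla^\perp=(-\pa_y,\pa_x)$. The operators $\pa_z^{-1}$ and $\Delta^{-1}$ act on functions with zero average in $x$. The Fourier transform is normalized so that products become convolutions. For $\zeta=(k,\eta)$ we write $|\zeta|=|k|+|\eta|$, $\la\zeta\ra=1+|\zeta|$ and
\[
p=\big(k^2+(\eta-kt)^2\big)^{1/2},\qquad \chi=|k|/p\quad(\chi=0\text{ if }k=0).
\]
For a weight $m$ and a symbol $\sq\ge0$, we set $\|\sq F\|_{L^1(m)}=\sum_k\int m\sq|\hat F|\,d\eta$.

Solutions are always such that $\overline{u^2}=0$ and all spatial derivatives of $(u,\theta)$, of order zero or more, are bounded on bounded time intervals. The pressure is given by its Poisson equation. Such solutions are unique, by the usual energy estimate for a difference with the weight $e^{-|y|/2}$.

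\subsection{Quasi-linearization on dyadic time intervals}
In the frame of the shear, the linearized inviscid equations give $\theta\sim\kappa t^\alpha$ and $\omega\sim\kappa t^{1+\alpha}$, with a stream function $\psi\sim\kappa t^{\alpha-1}$; compare \cite{Ha,YL}. The nonlinearity is a Poisson bracket with $\psi$. Its accumulated size is $\kappa\int_1^t s^{\alpha-1}ds$, which suggests \eqref{eq:cond}. The difficulty is that the flow develops layers of width $1/t$ with very large vorticity, and such layers are subject to Kelvin--Helmholtz and Rayleigh--Taylor instabilities.

On each interval $[T,2T]$ we split the solution in two parts.
\begin{itemize}
\item An approximate solution carries the frequencies below $T/8$. These have passed their critical times, so a Cauchy--Kovalevskaya estimate gives sharp bounds.
\item The error starts exponentially small in $T$. We may therefore lose any power of $T$ in estimating it, as long as the loss of analyticity radius is summable over the intervals.
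\end{itemize}
For the error we use the Lagrangian displacement as an unknown. This removes the large gradients of the velocity and the temperature from the equations. The Hessian of the pressure appears instead, and its only large entry is compensated by incompressibility.

Quasi-linearization is used in \cite{CLWZ,NZ}, and it is combined with dyadic time decompositions in \cite{CJLM}. The coordinates below are adapted from \cite{BM,BMV}, and norms with a shrinking radius are classical (see \cite{GNR}). For $R=0$, the combination of $\omega$ and $t\pa_x\theta$ that we use also appears in \cite{CJLM}. The displacement formulation goes back to Frieman and Rotenberg \cite{FR}, and is an instance of Alinhac's good unknown \cite{Al}. No theorem from these works is needed in the proofs.

\section{Coordinates, multipliers and key lemmas}\label{sec:key}

Until the end of Section \ref{sec:step}, $C$ denotes constants that depend only on $R$.

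\subsection{Moving coordinates}
A \emph{chart} is a real function $j(t,v)$ with $|\pa_vj|\le1/2$. It defines $v(t,y)$, $z$ and $h$ by
\[
y=v+j(t,v),\qquad z=x-tv,\qquad h=\pa_yv=(1+\pa_vj)^{-1}.
\]
With $\pa_v^t=\pa_v-t\pa_z$ and $\{F,H\}=\pa_zF\pa_vH-\pa_vF\pa_zH$, we have
\[
\pa_x=\pa_z,\qquad \pa_y=h\pa_v^t,\qquad \nabla^\perp F\cdot\nabla H=h\{F,H\}.
\]
We use the same letter for a function in both coordinate systems. The symbols $\nabla,\Delta,\dive,\curl$ and primes refer to $(x,y)$. Fourier transforms refer to $(z,v)$, and a dot is the time derivative at fixed $(z,v)$. We put $\Delta_L=\pa_z^2+(\pa_v^t)^2$, whose symbol is $-p^2$.

Given a shear $\bar U(t,y)$, let $g=\bar U-v$ and $L_0=\pa_t+\bar U\pa_x-\nu\Delta$. The chain rule gives
\begin{equation}\label{eq:L0}
L_0F=\cL F+r\,\pa_v^tF,\qquad
\cL F=\dot F+\frac gt\pa_vF-\nu\pa_z^2F-\nu h^2(\pa_v^t)^2F,
\end{equation}
where $r=L_0v-g/t$. Since $L_0y=0$,
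\begin{equation}\label{eq:r}
r=-h\,(\cL j+g/t).
\end{equation}

\subsection{Construction of the multipliers}
Let $c_*=1/(32+8\alpha)$. For $t\ge1$ define
\begin{gather*}
d=(1+c_*\nu t^3)^{-1},\qquad E=e^{c_*(\nu^{1/3}t-1)_+},\qquad D=E/d,\\
b=\kappa t^\alpha d^{\alpha/3},\qquad q=\iota+\frac{tb}{1+\alpha},\qquad
\sigma=b\beta^{-1/2}d^{1/3}+t^{-1/8},
\end{gather*}
where $\beta=b$ if $R>0$ and $\beta=1$ if $R=0$. The ratio $\kappa_*=b/\beta$ is constant: it equals $1$ if $R>0$ and $\kappa$ if $R=0$. The functions $b,q,\beta$ and $t\sigma$ are nondecreasing. Each of $b,q,\beta,\sigma,d$ varies by a bounded factor on $[T,2T]$. From $\dot b/b=\alpha d/t$ and the definitions we get, as long as $b\le1$,
\begin{equation}\label{eq:weights}
\frac{\dot D}D+\frac\alpha t-\frac{\dot b}b\le\frac{\nu t^2}8,\qquad
bd\le C\frac{qd}t\le C\sqrt\beta\,\sigma\le C\sigma .
\end{equation}

For $\lambda\ge0$ let
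\[
A_\lambda=D^{\mathbf 1_{k\neq0}}e^{\lambda\la\zeta\ra+|\zeta|^{1/2}},\qquad
\|F\|_\lambda=\|F\|_{L^1(A_\lambda)},\qquad \|F\|^+_\lambda=\|\la\zeta\ra F\|_\lambda .
\]
In a given chart, a state $(V,\varrho)$ is equivalent to the three functions
\[
\theta=\varrho+Ry,\qquad \Omega=\pa_z^{-1}\omega_{\neq},\qquad g=\overline{V^1}-v .
\]
We measure the state and the chart together by
\begin{equation}\label{eq:N}
\cN_\lambda=\frac{\|\theta\|_\lambda}b+\frac{\|f\|_\lambda}q+\frac{\|g\|_\lambda}{\beta\sigma}+\frac{\|j\|^+_\lambda}\beta,
\qquad f=\Omega-\frac t{1+\alpha}\theta_{\neq}.
\end{equation}

\subsection{Product and elliptic estimates}
\begin{lemma}\label{lem:prod}
At any radius $\lambda\ge0$ we have $\|FH\|\le\|F\|\|H\|$ and
\[
\|FH\|^++\|\{F,H\}\|\le C\big(\|F\|^+\|H\|+\|F\|\|H\|^+\big).
\]
If $\bar F=\bar H=0$, the right sides may be divided by $D$. If in addition only the zero modes of the products are kept, they may be divided by $D^2$.
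\end{lemma}
\begin{proof}
For $|\zeta'|\le|\zeta|$ we have $|\zeta+\zeta'|^{1/2}\le|\zeta|^{1/2}+\frac12|\zeta'|^{1/2}$. Hence
\[
A_\lambda(\zeta+\zeta')\le A_\lambda(\zeta)A_\lambda(\zeta')e^{-|\zeta'|^{1/2}/2},
\]
with the stated gains in $D$ when $k,k'\ne0$. The last factor absorbs a derivative on the lower frequency.
\end{proof}

\begin{lemma}\label{lem:ell}
Suppose that multiplication by $\pa_vj$ and by $h-1$ has norm at most $\delta\le1/4$ on $L^1(m)$. If $\bar F=0$ and $\psi=\Delta^{-1}F$, then in $L^1(m)$
\[
\|p\psi\|\le2\|p^{-1}(F/h)\|,\qquad
\big\|p\big(\psi-\Delta_L^{-1}(F/h)\big)\big\|\le4\delta\|p^{-1}(F/h)\|.
\]
\end{lemma}
\begin{proof}
Dividing $\Delta\psi=F$ by $h$ gives
\begin{equation}\label{eq:ell}
\psi=\Delta_L^{-1}(F/h)-\Delta_L^{-1}\big[\pa_z(\pa_vj\,\pa_z\psi)+\pa_v^t((h-1)\pa_v^t\psi)\big].
\end{equation}
In the norm $\|p\,\cdot\|$, the last term is at most $2\delta\|p\psi\|$. The Neumann series converges to a bounded solution with zero average, and such a solution is unique.
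\end{proof}

\subsection{The iteration step}
Theorem \ref{thm:main} will follow by iterating the next proposition.

\begin{proposition}\label{prop:step}
There are $K,T_1,\ep_1>0$, depending only on $R$, with the following property. Let $T\ge T_1$, $b(2T)\le1$, $\gamma=\sigma(T)$ and $70K\gamma\le\lambda\le1$. Suppose that a state and a chart are given at time $T$, that $\hat j$ is supported in $|\eta|\le T/8$, and that $\ep:=\cN_\lambda(T)\le\ep_1$.

Then the solution of \eqref{eq:B} exists on $[T,2T]$. The chart extends to this interval with the same support property, and
\begin{gather}
\cN_{\lambda-68K\gamma}(t)\le(1+e^{-\sqrt T})\,\ep,\label{eq:step}\\
\big\|(\pa_t-\nu\pa_y^2)(tv)-\overline{V^1}\big\|_{C^n}\le C_n\ep e^{-\sqrt T}.\label{eq:phase}
\end{gather}
\end{proposition}

We will choose $K$ first, and then $\ep_1$ and $T_1$. Constants that also depend on $K$ are written $C_K$. We use throughout that $T^{-1/8}\le\gamma\le1$.

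\section{Estimates of the approximate solution}\label{sec:app}

Assume the hypotheses of Proposition \ref{prop:step}. Let $N=T/8$, and let $\Pi$ be the Fourier projection on $|\zeta|\le N$. From here to the end of Section \ref{sec:step}, $(\theta,\Omega,g,j)$ denotes the \emph{approximate} solution. It lies in the range of $\Pi$, equals $\Pi$ of the given data at time $T$, and solves
\begin{equation}\label{eq:app}
\begin{cases}
\Pi\big[\cL\theta-R\pa_z\phi+h\{\phi,\theta\}\big]=0,\\
\Pi\big[\cL\Omega-\theta_{\neq}-\phi\,\bar U''+\pa_z^{-1}(h\{\phi,\pa_z\Omega\})_{\neq}\big]=0,\\
\Pi\big[\cL g+g/t-h\pa_v\big(h\,\overline{\pa_z\phi\,\pa_v^t\phi}\big)\big]=0,\\
\Pi\big[\cL j+g/t\big]=0.
\end{cases}
\end{equation}
Here $\psi=\Delta^{-1}\pa_z\Omega$, $\phi=\Pi\psi$, $\bar U=v+g$ and $\bar U''=h\pa_v(h(1+\pa_vg))$.

\begin{proposition}\label{prop:app}
If $K$ is large and $\ep_1$ is small, \eqref{eq:app} has a solution on $[T,2T]$ with $\cN_{\lambda_1}\le\ep$, where $\lambda_1=\lambda-2K\gamma$.
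\end{proposition}
\begin{proof}
The system is an ordinary differential equation in $L^1(\{|\zeta|\le N\})$ with a locally Lipschitz right side. So an a priori bound suffices. We take all norms at the radius $\lambda(t)$ which solves
\[
\dot\lambda=-K\Big(\frac\gamma T+\frac q{t^2}\cN_{\neq}\Big),\qquad\lambda(T)=\lambda,\qquad
\cN_{\neq}=\frac{\|\theta_{\neq}\|}b+\frac{\|f\|}q .
\]
Let $\cN^+$ and $\cV$ be obtained from \eqref{eq:N} by inserting the factor $\la\zeta\ra$, respectively $\nu p^2$, in each term. We work on an interval where $\cN\le2\ep$ and $\lambda(t)\ge0$.

\emph{The stream function.} Expanding $h$ in a Neumann series gives
\[
\|h-1\|\le C\|\pa_vj\|\le C\beta\cN,\qquad \|h-1\|^+\le C\|\pa_vj\|^+\le C\beta\cN^+ .
\]
Also $\|\Omega\|\le q\cN_{\neq}$ and $\|\Omega\|^+\le q\cN^+$. For $k\ne0$ and $|\zeta|\le2N$,
\begin{equation}\label{eq:nonres}
p\ge\tfrac34|k|t,\qquad |\chi^2-t^{-2}|\le C\la\zeta\ra t^{-3}.
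\end{equation}
The function $\pa_z\Omega/h=(1+\pa_vj)\pa_z\Omega$ has frequencies at most $2N$. Hence Lemma \ref{lem:ell} gives
\begin{gather}
t\|\pa_z\phi\|+\|p\phi\|\le C\frac qt\cN_{\neq},\qquad
t\|\pa_z\phi\|^++\|p\phi\|^+\le C\frac qt\cN^+,\label{eq:phi}\\
\|\pa_z\phi-t^{-2}\Omega\|\le C\frac q{t^2}\Big(\frac{\cN^+}t+\beta\cN\cN_{\neq}\Big).\label{eq:phi2}
\end{gather}
For the second bound in \eqref{eq:phi}, we estimate \eqref{eq:ell} in $\|p\,\cdot\|^+$ by Lemma \ref{lem:prod}.

\emph{The linear terms.} Put
\[
Q_\theta=R(\pa_z\phi-t^{-2}\Omega)-h\{\phi,\theta\},\qquad
Q_\Omega=\phi\,\bar U''-\pa_z^{-1}(h\{\phi,\pa_z\Omega\})_{\neq}.
\]
Since $R=\alpha(1+\alpha)$, the first two equations in \eqref{eq:app} become
\[
\Pi\cL\theta=\frac\alpha t\theta_{\neq}+\frac R{t^2}f+\Pi Q_\theta,\qquad
\Pi\cL f=-\frac\alpha tf+\Pi\Big(Q_\Omega-\frac t{1+\alpha}(Q_\theta)_{\neq}\Big).
\]
We have $R/(t^2b)=\alpha/(tq)$. So in $\dot\cN$ the damping of $f$ cancels the coupling term $Rt^{-2}f$. By \eqref{eq:weights} and \eqref{eq:nonres}, the term $\frac\alpha t\theta_{\neq}$ and the derivatives of $b$ and $D$ contribute at most $\frac18\nu t^2\cN_{\neq}\le\frac14\cV$.

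The variations of $q$ and $\beta$ have a favorable sign. So does the variation of $\beta\sigma$ when combined with the damping $g/t$, because $t\beta\sigma$ is nondecreasing. The term $g/t$ in the equation of $j$ contributes at most $\frac\sigma t\cN^+$.

\emph{The terms $Q_\theta$ and $Q_\Omega$.} The term \eqref{eq:phi2} is present only for $R>0$, in which case $q\le tb$ and $\beta=b$. We split
\[
\{\phi,\theta\}=\{\phi,\theta_{\neq}\}+\pa_z\phi\,\pa_v\bar\theta,\qquad
\{\phi,\pa_z\Omega\}=\pa_z\{\phi,\Omega\}-\{\pa_z\phi,\Omega\}.
\]
Lemma \ref{lem:prod} and \eqref{eq:phi} give
\begin{gather*}
\frac{\|\{\phi,\theta_{\neq}\}\|}b+\frac{\|\{\phi,\Omega\}\|+\|\{\pa_z\phi,\Omega\}\|}q\le\frac{Cq}{t^2D}\cN\cN^+\le C\frac\sigma t\cN\cN^+,\\
\frac{\|\pa_z\phi\,\pa_v\bar\theta\|}b\le C\frac q{t^2}\cN_{\neq}\cN^+ .
\end{gather*}
A derivative of $g$ costs at most $N$, so $\|\bar U''\|\le C(1+N\sigma)\cN^+\le Ct\sigma\cN^+$. Thus $\|\phi\bar U''\|/q\le C\frac\sigma t\cN\cN^+$. Altogether,
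\[
\frac{\|Q_\theta\|}b+\frac{\|Q_\Omega\|}q\le C\Big(\frac\gamma T+\frac q{t^2}\cN_{\neq}\Big)\cN^+ .
\]
The source of $f$, divided by $q$, obeys the same bound.

\emph{The remaining terms.} By Lemma \ref{lem:prod}, \eqref{eq:phi} and \eqref{eq:weights},
\[
\frac1{\beta\sigma}\big\|h\pa_v\big(h\,\overline{\pa_z\phi\,\pa_v^t\phi}\big)\big\|\le\frac{Cq^2}{\beta\sigma t^3D^2}\cN\cN^+\le C\frac\sigma t\cN\cN^+ .
\]
The transport terms $\frac gt\pa_v$ contribute at most $C\frac\sigma t\cN\cN^+$ in all four equations. The terms $\nu(h^2-1)(\pa_v^t)^2$ contribute at most $C\cN\cV$. For the equation of $j$, this last bound uses
\[
\|\pa_vj\|^+\|\pa_v^2j\|\le\|\pa_vj\|\,\|\pa_v^2j\|^+,
\]
which follows from the Cauchy--Schwarz inequality.

\emph{Conclusion.} We have shown that
\[
\dot\cN+|\dot\lambda|\cN^++\cV\le\big(\tfrac14+C\ep\big)\cV+\frac CK|\dot\lambda|\cN^+ .
\]
For $K\ge C$ and small $\ep_1$, this gives $\cN(t)+\frac12\int_T^t\cV\le\ep$. Since $\cV\ge\frac12\nu t^2\cN_{\neq}$,
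\[
\int_T^t\cN_{\neq}\le\ep\min\{T,4/(\nu T^2)\}\le C\ep\,Td(T).
\]
By \eqref{eq:weights}, $\lambda-\lambda(t)\le K\gamma+CK\ep\gamma\le2K\gamma$. This closes the argument.
\end{proof}

We now return to the physical unknowns. Define
\[
\tilde u=\nabla^\perp\psi,\qquad U=\bar Ue_1+\tilde u,\qquad\varrho=\theta-Ry,\qquad L=L_0+\tilde u\cdot\nabla .
\]
Write $F=\cO(s)$ if, for every $\varsigma\in(0,1)$ and $t\in[T,2T]$,
\[
\sum_k\int E^{\mathbf 1_{k\ne0}}e^{\lambda_1\la\zeta\ra+\varsigma|\zeta|^{1/2}}|\hat F|\,d\eta\le C_\varsigma s .
\]
Call $F$ \emph{negligible} if the same holds with $\lambda_1$ replaced by $\lambda_2=\lambda_1-64K\gamma$ and with $s=\ep\beta T^Ce^{-8K\gamma T}$. We have the following rules.
\begin{itemize}
\item Bounds multiply under products and are unchanged by $\pa_z$ and $\pa_v$.
\item The derivative $\pa_y$ costs a factor $t$ on nonzero modes, and nothing on zero modes.
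\item The operator $\Delta^{-1}$ gains $t^{-2}$. This follows from Lemma \ref{lem:ell} and $t\le p\la\eta\ra$ for $k\ne0$.
\item If $F=\cO(\ep\beta T^C)$, then $(1-\Pi)F$ is negligible.
\end{itemize}

\begin{lemma}\label{lem:res}
On $[T,2T]$ we have
\begin{gather*}
h-1,\ \bar U'-1,\ \kappa_*^{-1}\bar\theta=\cO(\ep),\qquad \tilde u,\ \kappa_*^{-1}\theta_{\neq}=\cO(\ep d),\\
g=\cO(\ep\gamma),\qquad\psi=\cO(\ep\gamma/t).
\end{gather*}
There is a pressure $P$ with $P_{\neq}=\cO(\ep\gamma/t)$ and $\bar P''=-R+\cO(\ep)$ such that
\[
r,\qquad\cR_u=LU+\nabla P-\varrho e_2,\qquad\kappa_*^{-1}\cR_\theta=\kappa_*^{-1}L\varrho
\]
are negligible. The difference between the given velocity and $U(T)$ is negligible, and so is $\kappa_*^{-1}$ times the difference of the temperatures.
\end{lemma}
\begin{proof}
Proposition \ref{prop:app} gives $\theta_{\neq}=\cO(\ep bd)$ and $\Omega=\cO(\ep qd)$, hence $\psi=\cO(\ep qd/t^2)$. The first group of bounds now follows from \eqref{eq:weights}. Define $P$ by
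\[
\Delta P_{\neq}=\pa_y\theta_{\neq}-(\pa_iU^l\pa_lU^i)_{\neq},\qquad
\bar P'=\bar\varrho-\pa_y\overline{(\tilde u^2)^2}.
\]
We have $\pa_iU^l\pa_lU^i=2(\bar U'+\pa_y\tilde u^1)\pa_x\tilde u^2+2(\pa_x\tilde u^1)^2=\cO(\ep\gamma)$ and $\pa_y\theta_{\neq}=\cO(\ep\gamma t)$. This gives the bounds on $P$.

By the choice of $P$, $\dive\cR_u=0$ and $\overline{\cR_u^2}=0$. So $\cR_u$ is determined by $(\curl\cR_u)_{\neq}$ and $\overline{\cR_u^1}$. Direct computation gives
\begin{align*}
\cR_\theta&=L_0\theta-R\pa_z\psi+h\{\psi,\theta\},\\
\pa_z^{-1}(\curl\cR_u)_{\neq}&=L_0\Omega-\theta_{\neq}-\psi\bar U''+\pa_z^{-1}(h\{\psi,\pa_z\Omega\})_{\neq},\\
\overline{\cR^1_u}-r&=L_0g+g/t-h\pa_v\big(h\,\overline{\pa_z\psi\,\pa_v^t\psi}\big).
\end{align*}
Each bracket in \eqref{eq:app} equals $(1-\Pi)$ of itself, and $1-\Pi$ annihilates its time derivative. Its other terms are $\cO(\ep\beta T^C)$, with an extra factor $\kappa_*$ in the first line. So the brackets are negligible, with this extra factor for the first one. In particular $r$ is negligible, by \eqref{eq:r}.

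The three expressions above differ from the brackets by terms containing $L_0-\cL=r\pa_v^t$ or $\psi-\phi=(1-\Pi)\psi$. These are negligible, again with the factor $\kappa_*$ in $\cR_\theta$. Finally, the differences at time $T$ are produced by $1-\Pi$ applied to the given $\theta,\Omega,g$, and the same rules apply.
\end{proof}

\section{Estimates of the error}\label{sec:err}

\subsection{The multiplier for the error}
For $T\le t\le2T$ define
\begin{gather*}
\Lambda(t,\zeta)=\gamma\Big(1+\frac{|\zeta|}T\Big)+\sum_{1\le|l|\le1/\gamma}\chi(t,l,\eta),\\
m=E^{\mathbf 1_{k\ne0}}\exp\Big(\lambda_2|\zeta|-K\int_T^t\Lambda\,ds\Big),\qquad
m_0=E^{\mathbf 1_{k\ne0}}e^{(\lambda_2-K\gamma(t-T)/T)|\zeta|}.
\end{gather*}
The sum in $\Lambda$ pays for the Orr mechanism. It does not depend on $k$, so that interactions which change $k$ cause no loss. The weight $m_0$ is submultiplicative.

\begin{lemma}\label{lem:mult}
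For $T$ large, the following hold.
\begin{enumerate}
\item $\chi\le2\Lambda$, \ $|\pa_t\Lambda|\le\Lambda^2$, and $\Lambda(\zeta)\le\la\zeta-\zeta'\ra\Lambda(\zeta')$.
\item If $k\ne k'$, then $\gamma t\,\chi(\zeta)\chi(\zeta')\le4\la\zeta-\zeta'\ra^2\Lambda(\zeta')^2$.
\item $e^{-2K\gamma T}m_0\le m\le m_0$.
\item $m(\zeta)\le C_KE^{\mathbf 1_{k\ne k'}}e^{\lambda_2|\zeta-\zeta'|+\frac14|\zeta-\zeta'|^{1/2}}m(\zeta')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first bound is clear for $|k|\le1/\gamma$. Let $|k|>1/\gamma$. If $|\eta|\ge|k|t/2$, then $\Lambda\ge1/2$. Otherwise $\chi\le2/t\le2\gamma$. The other two bounds follow from $|\pa_t\chi|\le\chi^2$ and
\begin{equation}\label{eq:chi}
\chi(t,l,\eta)\le\la\eta-\eta'\ra\,\chi(t,l,\eta').
\end{equation}

(2) We may assume $k,k'\neq0$. Since $t\le p(\zeta)+p(\zeta')+|\eta-\eta'|$, one of the two frequencies has $p\ge t/(2\la\eta-\eta'\ra)$. At that frequency, $|k|t\le p+|\eta|$ gives
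\[
\gamma t\chi\le\gamma(1+|\eta|/p)\le2\la\zeta-\zeta'\ra\Lambda .
\]
At the other frequency we use $\chi\le2\Lambda$, and we conclude by (1).

(3) Let $M(t,\eta)$ be the integral from $T$ to $t$ of the sum in $\Lambda$. As $\chi=(1+(t-\eta/l)^2)^{-1/2}$, we have $M\le C\gamma^{-1}\log T\le CT^{1/4}\le\gamma T$.

(4) It suffices to prove $|M(t,\eta)-M(t,\eta')|\le C(1+|J|^{1/4})$, where $J$ is the interval between $\eta$ and $\eta'$. For $|J|>T$ this follows from $M\le CT^{1/4}$. Let $|J|\le T$. We have
\[
|\pa_\eta M|\le\sum_{s\in\{T,t\}}\ \sum_{1\le|l|\le1/\gamma}\big(1+(\eta-ls)^2\big)^{-1/2}.
\]
For each $s$, at most three $l$ satisfy $\operatorname{dist}(ls,J)<T$. Their integrals over $J$ are at most $C\log(2+|J|)$. The other $l$ contribute at most $2|J|/(\gamma T)\le2|J|^{1/8}$.
\end{proof}

Until the end of Section \ref{sec:step}, $\|\cdot\|$ is the norm of $L^1(m)$. By Lemma \ref{lem:mult},
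\begin{equation}\label{eq:mul}
\|\sq(aF)\|\le C_Ks\|\sq F\|\qquad\text{if }a=\cO(s),\quad\sq\in\{1,\Lambda,\Lambda^2\}.
\end{equation}
If $a$ is independent of $z$, \eqref{eq:chi} allows us to replace $\sq$ by $\sq\chi$. The analogous bounds hold for negligible $a$. We take $\ep_1$ so small that all the finitely many products $C_K\ep$ below are small. Then multiplication by $h^{\pm1}$ or $\bar U'$ has norm at most $2$, and \emph{the constants $C$ do not depend on $K$}.

Let $\PP F=\nabla^\perp\Delta^{-1}\curl F_{\neq}+\overline{F^1}e_1$ be the Leray projection, and $\QQ=1-\PP$.

\begin{lemma}\label{lem:ops}
Let $\sq\in\{1,\Lambda\}$.
\begin{enumerate}
\item $\|\sq\PP F\|\le C(\|\sq F^1\|+\|\sq\chi F^2\|)$. In particular $\PP$ and $\QQ$ are bounded.
\item If $\dive F=0$, then $|\hat F^2|\le\chi\,\Xi$, where $\Xi=|\widehat{F^1/h}|+|\hat F^2|$. Hence $\|\sq F^2\|\le C\|\sq\Lambda F\|$.
\item $\|\sq\,\tilde u\cdot\nabla F\|\le\|\sq\Lambda F\|$.
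\item If the right side below is finite, the bounded solution of $L_0F=H$ satisfies
\[
\|\sq F(t)\|+\int_T^t\Big((K-C)\|\sq\Lambda F\|+\frac\nu2\|\sq p^2F\|\Big)\le\|\sq F(T)\|+\int_T^t\|\sq H\| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{lem:ell} to $h^{-1}\curl F=\pa_z(F^2/h)-\pa_v^tF^1$. For (2), the condition $\dive F=0$ reads $\pa_v^tF^2=-\pa_z(F^1/h)$, so $p|\hat F^2|\le|k|\,\Xi$. For (3), use $\tilde u\cdot\nabla F=h\{\psi,F\}$, $\psi=\cO(\ep\gamma/T)$ and \eqref{eq:mul}.

For (4), first replace $L_0F$ by $\dot F-\nu\Delta_LF$. The inequality then holds pointwise in $\zeta$, with $\frac34\nu$ in place of $\frac12\nu$. Indeed $|\pa_t\Lambda|\le\Lambda^2$, and for $k\ne0$ we have $\dot E/E\le c_*\nu^{1/3}\le c_*(\nu p^2+\chi)$. By \eqref{eq:L0}, the terms left out are
\[
\frac gt\pa_vF+r\pa_v^tF-\nu(h^2-1)(\pa_v^t)^2F .
\]
Their norm is at most $\|\sq\Lambda F\|+\frac\nu8\|\sq p^2F\|$, by Lemma \ref{lem:res} and $p\le3T^3\Lambda$. A Neumann series gives a solution with the stated bound. It is the only bounded solution, by the maximum principle.
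\end{proof}

\subsection{The linearized equation}
Write $\|(w,\rho)\|=\|w\|+\kappa_*^{-1}\|\rho\|$.

\begin{proposition}\label{prop:lin}
If $K$ is large, then for divergence-free $w(T)$ the system
\begin{equation}\label{eq:lin}
\begin{cases}
Lw+w\cdot\nabla U+\nabla\pi=\rho e_2+F_u,\qquad\dive w=0,\\
L\rho+w\cdot\nabla\varrho=F_\theta
\end{cases}
\end{equation}
has a unique solution on $[T,2T]$ with
\[
\sup_t\|(w,\rho)\|+\int_T^{2T}\|\Lambda(w,\rho)\|\le CT^2\Big(\|(w,\rho)(T)\|+\int_T^{2T}\|(F_u,F_\theta)\|\Big).
\]
\end{proposition}
\begin{proof}
\emph{Existence.} We have $L_0\nabla\varphi=\nabla L_0\varphi-\bar U'\pa_x\varphi\,e_2$ and $\dive L_0Y=L_0\dive Y+\bar U'\pa_xY^2$. Therefore, for any vector field $Y$,
\begin{equation}\label{eq:comm}
L_0\PP Y=\PP L_0Y+\PP\big(\bar U'(\QQ Y)^1e_2\big)+\QQ\big(\bar U'(\PP Y)^2e_1\big).
\end{equation}
The first line of \eqref{eq:lin} is thus equivalent to
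\[
L_0w=\QQ(\bar U'w^2e_1)+\PP(\rho e_2+F_u-\tilde u\cdot\nabla w-w\cdot\nabla U);
\]
note that this equation implies $L_0\dive w=0$. Apart from the forcing, the right sides for $L_0w$ and $L_0\rho$ are bounded by $C\|\Lambda(w,\rho)\|+CT\|(w,\rho)\|$. For large $K$, Lemma \ref{lem:ops}(4) gives a contraction on short time intervals. By linearity we obtain a unique solution on $[T,2T]$, with finite norms.

In the same way, now with $\sq=\Lambda$, we solve for the displacement $\xi$:
\[
L\xi=w+\xi\cdot\nabla U,\qquad\xi(T)=0 .
\]
The norms $\|\Lambda^2\xi\|$ and $\nu\|p^2\Lambda\xi\|$ are integrable in time. Taking the divergence gives $L\dive\xi=0$, so $\dive\xi=0$.

\emph{The good unknowns.} Put
\[
W=w+\xi\cdot\nabla U,\qquad X=\PP W,\qquad\Theta=\rho+\xi\cdot\nabla\varrho .
\]
For any function $a$, the equation of $\xi$ gives
\[
L(\xi\cdot\nabla a)=w\cdot\nabla a+\xi\cdot\nabla La-2\nu\,\pa_i\xi\cdot\nabla\pa_ia .
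\]
We take $a=U$ and $a=\varrho$. The terms $w\cdot\nabla U$ and $w\cdot\nabla\varrho$ cancel, and
\begin{equation}\label{eq:jac}
\begin{cases}
L\xi=W,\\
LW+\nabla\pi=\Theta e_2-\xi\cdot\nabla\nabla P-2\nu\,\pa_i\xi\cdot\nabla\pa_iU+\xi\cdot\nabla\cR_u+F_u,\\
L\Theta=-2\nu\,\pa_i\xi\cdot\nabla\pa_i\theta+\xi\cdot\nabla\cR_\theta+F_\theta .
\end{cases}
\end{equation}
Define
\[
\mathcal E=\|(X,\Theta)\|+\|\Lambda\xi\|,\qquad\cD=\|\Lambda(X,\Theta)\|+\|\Lambda^2\xi\|,\qquad\cD_\nu=\nu\|p^2\Lambda\xi\| .
\]
The field $\xi\cdot\nabla\tilde u-\tilde u\cdot\nabla\xi$ is divergence free, so $\QQ W=\QQ(\bar U'\xi^2e_1+\tilde u\cdot\nabla\xi)$. Lemma \ref{lem:ops} gives
\begin{equation}\label{eq:QW}
\|\sq\,\QQ W\|\le C\|\sq\Lambda\xi\|\quad(\sq=1,\Lambda),\qquad\|W\|\le C\mathcal E,\qquad\|\Lambda W\|\le C\cD .
\end{equation}
We now estimate $\|\Lambda L_0\xi\|$ and $\|(L_0X,L_0\Theta)\|$, using \eqref{eq:jac} and \eqref{eq:comm} with $Y=W$.

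\emph{Transport, buoyancy and residuals.} By Lemma \ref{lem:ops} and \eqref{eq:QW}, the following are at most $C\cD$: the norm $\|\Lambda W\|$, the three terms containing $\tilde u\cdot\nabla$, the last two terms of \eqref{eq:comm}, and $\|\PP(\Theta e_2)\|$. The same holds for the terms with $\cR_u$ and $\cR_\theta$, since these are negligible and $\Lambda\ge T^{-1/8}$.

\emph{The pressure.} By Lemma \ref{lem:ops}(1),
\[
\|\PP(\xi\cdot\nabla\nabla P)\|\le C\|\xi^1\pa_x^2P+\xi^2\pa_x\pa_yP\|+C\|\chi(\xi^1\pa_x\pa_yP+\xi^2\pa_y^2P)\| .
\]
Lemma \ref{lem:res} gives $\pa_x^2P=\cO(\ep\gamma/t)$, $\pa_x\pa_yP=\cO(\ep\gamma)$ and $\bar P''=-R+\cO(\ep)$. We use $1/t\le\gamma\le\Lambda$, $\chi\le2\Lambda$ and Lemma \ref{lem:ops}(2). Each of the corresponding terms is then at most $C\|\Lambda^2\xi\|$.

There remains the large entry $\pa_y^2P_{\neq}=\cO(\ep\gamma t)$. Multiplication by it changes $k$. With $\Xi$ associated to $\xi$, Lemma \ref{lem:mult}(2) and (4) give
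\begin{align*}
\|\chi(\xi^2\pa_y^2P_{\neq})\|
&\le\sum_{k\ne k'}\iint m(\zeta)\chi(\zeta)\,\big|\widehat{\pa_y^2P_{\neq}}(\zeta-\zeta')\big|\,\chi(\zeta')\,\Xi(\zeta')\,d\eta\,d\eta'\\
&\le C_K\ep\|\Lambda^2\xi\| .
\end{align*}

\emph{The viscous commutators.} Let $a$ be a component of $\tilde u$, or $\kappa_*^{-1}\theta_{\neq}$. Then $a=\cO(\ep d)$. Since $\pa_y\xi^2=-\pa_x\xi^1$ and $|k|t\le|\eta|+p$,
\[
\nu\|\pa_i\xi\cdot\nabla\pa_ia\|\le C_K\ep\nu d\,\|(t^2|k|+tp)\xi\|\le C_K\ep\nu dt\,\|(|\eta|+p)\xi\| .
\]
From $\nu d\le Ct^{-3}$ and $\gamma^3\ge1/T$ we get
\[
\nu dt|\eta|\le C\frac{|\eta|}{t^2}\le C\Lambda^2,\qquad
\nu dtp\le\gamma\nu p^2+\frac{\nu d^2t^2}\gamma\le\nu p^2\Lambda+C\Lambda^2 .
\]
If $a$ is $\bar U$ or $\kappa_*^{-1}\bar\theta$, the commutator equals $-\nu a''\pa_x\xi^1$. Here $a''=\cO(\ep)$, and $|k|\le2p^2\Lambda$. So all the viscous commutators are bounded by $C_K\ep(\cD+\cD_\nu)$.

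\emph{Conclusion.} Apply Lemma \ref{lem:ops}(4) to $X$ and $\Theta$ with $\sq=1$, and to $\xi$ with $\sq=\Lambda$. We obtain
\[
\mathcal E(t)+\int_T^t\Big((K-C)\cD+\big(\tfrac12-C_K\ep\big)\cD_\nu\Big)\le\mathcal E(T)+C\int_T^t\|(F_u,F_\theta)\| .
\]
We now fix $K\ge C+1$, large enough for all the previous steps. At time $T$ we have $\mathcal E=\|(w,\rho)\|$. The definitions of $W$ and $\Theta$, with \eqref{eq:QW}, give $\|(w,\rho)\|\le CT^2\mathcal E$ and $\|\Lambda(w,\rho)\|\le CT^2\cD$. The proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}\label{sec:step}
The pair $(U+w,\varrho+\rho)$ solves \eqref{eq:B} exactly when $(w,\rho)$ solves \eqref{eq:lin} with
\[
F_u=-w\cdot\nabla w-\cR_u,\qquad F_\theta=-w\cdot\nabla\rho-\cR_\theta .
\]
By Lemma \ref{lem:res}, the initial error and the residuals have size at most $\ep\beta T^Ce^{-8K\gamma T}$. By Lemma \ref{lem:mult}(3) and the submultiplicativity of $m_0$,
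\[
\|w\cdot\nabla F\|\le CT^3e^{4K\gamma T}\|w\|\,\|\Lambda F\| .
\]
Recall that $\gamma T\ge T^{7/8}$. For $T_1$ large, Proposition \ref{prop:lin} therefore gives a contraction on the ball
\[
\sup_t\|(w,\rho)\|+\int_T^{2T}\|\Lambda(w,\rho)\|\le\ep\beta(T)e^{-7K\gamma T}.
\]
Its fixed point has norm at most $\ep\beta e^{-5K\gamma T}$ in $L^1(m_0)$. The radius of $m_0$ is at least $\lambda-67K\gamma$.

We keep the chart $j$ of the approximate solution. The functions $\theta,\Omega,g$ of the exact solution differ from the approximate ones by $\rho$, $\pa_z^{-1}\curl w_{\neq}$ and $\overline{w^1}$. Now
\[
\sup_\zeta\la\zeta\ra e^{|\zeta|^{1/2}-K\gamma|\zeta|}\le Ce^{C/\gamma},\qquad
\frac DE\le CT^3,\qquad
\frac{\kappa_*}b+\frac1q+\frac1{\beta\sigma}\le\frac{CT}\beta .
\]
So these differences add at most $\ep T^Ce^{C/\gamma-5K\gamma T}\le\ep e^{-\sqrt T}$ to $\cN_{\lambda-68K\gamma}$. Together with Proposition \ref{prop:app}, this proves \eqref{eq:step}. By the definition of $r$, the function in \eqref{eq:phase} equals $tr-\overline{w^1}$, and \eqref{eq:phase} follows. \qed

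\subsection{Proof of Theorem \ref{thm:main}}
Constants may now depend on $\lambda_0$, and we may assume $\lambda_0\le1$.

\begin{lemma}\label{lem:init}
Fix $T_0\ge1$. If $s=\|u_\ini\|_{\cA_{\lambda_0}}+\kappa_*^{-1}\|\theta_\ini\|_{\cA_{\lambda_0}}$ is small in terms of $T_0$, the solution exists on $[0,T_0]$. In the chart $j=0$, the norm of $(u,\kappa_*^{-1}\theta)$ in $\cA_{\lambda_0/2}$ is at most $C(T_0)s$. Its distance to the solution of the linearized system is at most $C(T_0)s^2$.
\end{lemma}
\begin{proof}
In this chart $\PP$ is a bounded Fourier multiplier, and
\[
\dot u-\nu\Delta_Lu=(2\QQ-1)(u^2e_1)+\PP(\theta e_2-u\cdot\nabla u),\qquad
\dot\theta-\nu\Delta_L\theta=Ru^2-u\cdot\nabla\theta .
\]
Use the weight $\exp(\lambda_0(1-\frac t{2T_0})|\zeta|-At)$, with $A$ large enough to absorb the linear terms. For $Y=(u,\kappa_*^{-1}\theta)$, the quadratic terms are bounded by $C(T_0)\|Y\|\,\||\zeta|Y\|$. The contraction principle in the norm $\sup_t\|Y\|+\int_0^{T_0}\|\la\zeta\ra Y\|$ gives all the claims.
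\end{proof}

Let $c>0$ be a small constant. Replacing $(\ep,\kappa)$ by $(\ep/c,c\kappa)$, we may assume that the left side of \eqref{eq:cond} is at most $c$. Let $T_0\ge T_1$ and $t_n=2^nT_0$. If $R=0$, then
\[
\sum_{t_n\le T_*}\kappa\,d(t_n)^{1/3}\le C\kappa\log\big(e\min\{T_*,\nu^{-1/3}\}\big)\le Cc .
\]
If $R>0$, the terms $b^{1/2}d^{1/3}$ grow geometrically until $t_n\approx\nu^{-1/3}$ and decay geometrically afterwards. Their sum over $t_n\le T_*$ is at most $C\sqrt c$. In both cases,
\[
\sum_{t_n\le T_*}\sigma(t_n)\le C\big(T_0^{-1/8}+\sqrt c\big).
\]
We fix $T_0$ and $c$ so that this sum is at most $\lambda_0/(600K)$, and so that $b(2t_n)\le1$ for $t_n\le T_*$.

Lemma \ref{lem:init} proves the theorem on $[0,T_0]$. It also gives $\cN_{\lambda_0/4}(T_0)\le C\ep$ in the chart $j=0$. For $\ep_0$ small, we can apply Proposition \ref{prop:step} on each $[t_n,t_{n+1}]$ with $t_n\le T_*$. The total loss of radius is less than $\lambda_0/8$, so
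\[
\cN_{\lambda_0/8}(t)\le C\ep\qquad\text{for }T_0\le t\le T_* .
\]
This bounds all $(z,v)$-derivatives of $\theta$, $\omega_{\neq}$, $j$ and $\bar u=g-j$ by the sizes in the theorem. By Lemma \ref{lem:ell} and $t\le p\la\eta\ra$, all derivatives of $\Delta^{-1}\omega_{\neq}$ are bounded by $C_n\ep qt^{-2}E^{-1}$. This gives the bounds on $u_{\neq}$.

Next, $(\pa_t-\nu\pa_y^2)\Gamma=\overline{V^1}$. So \eqref{eq:phase} and the maximum principle give $\|\Gamma-tv\|_{C^n}\le C_n\ep$. Hence the change from the chart to the coordinates of the profile has bounded derivatives of all orders, and the stated estimates follow.

Finally, let $\nu>0$ and $T_*=\infty$. The averages $\bar u$ and $\bar\theta$ solve heat equations whose data vanish at infinity. The sources also vanish at infinity and lie in $L^1_tL^\infty_y$. Hence both averages tend to zero uniformly. \qed

\section{Optimality of the thresholds}\label{sec:opt}

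In this section the bracket is taken in $(z,y)$, and constants may depend on $\theta_*$. Let $\Psi=(\Delta^{-1}\omega_{\neq})^\sharp$ and $\varpi=\omega_{\neq}^\sharp$. Then
\begin{equation}\label{eq:prof}
\begin{cases}
\pa_t\theta^\sharp+\{\Psi,\theta^\sharp\}=R\pa_z\Psi+\nu\mathcal H\theta^\sharp,\\
\pa_t\varpi+\{\Psi,\varpi\}_{\neq}-\bar u''\pa_z\Psi=\pa_z\theta^\sharp+\nu\mathcal H\varpi,\\
\varpi=\pa_z^2\Psi+(\pa_y-\Gamma'\pa_z)^2\Psi,\\
(u^1_{\neq})^\sharp=\Gamma'\pa_z\Psi-\pa_y\Psi,\qquad(u^2)^\sharp=\pa_z\Psi,
\end{cases}
\end{equation}
where $\mathcal H=\pa_z^2+(\pa_y-\Gamma'\pa_z)^2+\Gamma''\pa_z$.

\subsection{Proof of Theorem \ref{thm:inst}}
Apply Theorem \ref{thm:main} with $\ep=\ep_0$, $\kappa=\delta\|\theta_*\|_{\cA_{\lambda_0}}/\ep_0$ and $T_*=\kappa^{-1/\alpha}$. For $1\le t\le T_*$ put
\[
s=\delta t^\alpha,\qquad\mathsf e=t^{-1}+s+\nu t^3,\qquad\Omega=\pa_z^{-1}\varpi .
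\]
In every $C^n$, the functions $\theta^\sharp$, $\bar u$, $\Gamma/t-y$, $t\Psi$ and $\Omega/t$ are $O(s)$. So \eqref{eq:prof} gives, in $L^\infty$,
\begin{gather*}
t\pa_z\Psi=\Omega/t+O(s\mathsf e),\qquad(u^1_{\neq})^\sharp=\Omega/t+O(s\mathsf e),\\
\pa_t\Omega=\theta^\sharp_{\neq}+O(s\mathsf e),\qquad\pa_t\theta^\sharp_{\neq}=Rt^{-2}\Omega+O(s\mathsf e/t).
\end{gather*}
The function $f=\Omega-\frac t{1+\alpha}\theta^\sharp_{\neq}$ then solves $\pa_tf+\frac\alpha tf=O(s\mathsf e)$, with $f(1)=O(\delta)$. Hence $f=O(ts\mathsf e)$, and it follows that $\pa_t(t^{-\alpha}\theta_{\neq}^\sharp)=O(\delta\mathsf e/t)$. For $1\le T_2\le t\le T_*$ we conclude that
\begin{equation}\label{eq:asy}
\begin{gathered}
\frac{\theta^\sharp_{\neq}(t)}{\delta t^\alpha}=\frac{\theta^\sharp_{\neq}(T_2)}{\delta T_2^\alpha}+O(T_2^{-1}+s+\nu t^3),\\
(u^1_{\neq})^\sharp=\frac\Omega t+O(s\mathsf e)=\frac{\theta^\sharp_{\neq}}{1+\alpha}+O(s\mathsf e).
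\end{gathered}
\end{equation}

Let $\theta^{\rm lin}$ solve the linearized inviscid system with data $(0,\theta_*)$. In the chart $j=0$ we have $\hat\theta^{\rm lin}=\dot Y\hat\theta_*$ for $k\ne0$, where
\[
\ddot Y=R\chi^2Y,\qquad Y(0)=0,\qquad\dot Y(0)=1 .
\]
With $a=1+|\eta/k|$, we have $\chi\ge(t+a)^{-1}$ for $t\ge0$, and $\chi\le(t-a)^{-1}$ for $t>a$. Compare $Y$ with solutions of $\ddot Y=R(t\pm a)^{-2}Y$, which are combinations of $(t\pm a)^{1+\alpha}$ and $(t\pm a)^{-\alpha}$. This shows that $t^{-\alpha}\dot Y$ is bounded above and below by positive constants for $t\ge1$, locally uniformly in $\zeta$. Every weak limit of $t^{-\alpha}\hat\theta^{\rm lin}_{\neq}$ is therefore a positive function times $\widehat{(\theta_*)_{\neq}}$. So there is $c_1>0$ with
\[
\|\theta^{\rm lin}_{\neq}(t)\|_{L^\infty}\ge3c_1t^\alpha\qquad\text{for all large }t .
\]

Fix $T_2$ large. By Lemma \ref{lem:init}, $\|\theta_{\neq}(T_2)\|_{L^\infty}\ge2c_1\delta T_2^\alpha$ when $\delta$ and $\nu$ are small. Now take $t=(s_0/\delta)^{1/\alpha}$ with $s_0$ small. Then $T_2\le t\le T_*$ for small $\delta$, and $\nu t^3\le s_0^{3/\alpha}$. By \eqref{eq:asy},
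\[
\|\theta_{\neq}(t)\|_{L^\infty}\ge c_1s_0,\qquad\|u^1_{\neq}(t)\|_{L^\infty}\ge\frac{c_1s_0}{2(1+\alpha)} .
\]
The profiles are bounded in $C^1$, and the passage to profiles preserves area. So the lower bounds in $L^2$ follow as well. \qed

\smallskip
If instead $\delta$ and $t$ are small constant multiples of $\nu^{\alpha/3}$ and $\nu^{-1/3}$, then \eqref{eq:asy} gives $\|\omega(t)\|_{L^\infty}\gtrsim\nu^{-1/3}$, as stated in the introduction.

\subsection{Proof of Theorem \ref{thm:log}}
\emph{Part (1).} Constants may depend on $S$ and $M$, and $t\le e^{M/\kappa}$. The hypothesis and \eqref{eq:prof} give
\[
\|\Gamma-ty\|_{C^4}\le St,\qquad\|\Psi\|_{C^4}\le C\frac{1+\kappa t}{(1+t)^2},\qquad\|\varpi\|_{C^2}\le C(1+\kappa t).
\]
Since $\omega_\ini=0$, the maximum principle gives $\|\omega\|_{L^\infty}\le S\kappa t$. Thus $\|u_{\neq}\|_{L^\infty}\le C\kappa t$ and $\|\Psi\|_{C^1}\le C\kappa(1+t)^2$. Combining the two bounds on $\Psi$, we get
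\[
\|\Psi\|_{C^1}\le C\Big(\mathsf e+\frac\kappa{1+t}\Big),\qquad
\mathsf e=\min\{\kappa(1+t)^2,(1+t)^{-2}\},\qquad\int_0^\infty\mathsf e\,dt\le C\kappa^{1/4}.
\]

The mean flow solves $\pa_t\bar u-\nu\bar u''=-\pa_y\overline{u^1_{\neq}u^2}$, and $|u^1_{\neq}u^2|\le C(\mathsf e+\kappa^2/(1+t))$. So $\bar u$ is the derivative of a function of size $O(\kappa^{1/4})$. Interpolating with $\|\bar u\|_{C^4}\le S$ shows that $\bar u\to0$ in $C^1$. Hence $\Gamma'/t\to1$ uniformly.

By \eqref{eq:prof},
\[
\kappa^{-1}|\pa_t\theta^\sharp|\le C\Big(\mathsf e+\frac\kappa{1+t}+\nu(1+t)^2\Big).
\]
The time integrals of the first and last terms tend to zero. The middle term is at most $C\,d\tau/dt$ for $t\ge1$. By the Arzel\`a--Ascoli theorem and the $C^4$ bound, a subsequence of $\kappa^{-1}\theta^\sharp(e^{\tau/\kappa})$ converges in $C([0,M];C^3_{\rm loc})$. The limit $\vartheta$ is bounded by $S$ in $C^3$, and $\vartheta(0)=\theta_*$.

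The function $F=\varpi-t\pa_z\theta^\sharp$ vanishes at $t=0$. By \eqref{eq:prof},
\[
|\pa_tF|\le C\frac{(1+\kappa t)^2}{(1+t)^2}+C\nu(1+t)^2(1+\kappa t).
\]
So $|F|/(\kappa t)\le C(\kappa+\nu t^3)\to0$ for $t\ge\kappa^{-2}$. This proves the convergence of the vorticity. For such $t$ we also have $\varpi=(\Gamma')^2\pa_z^2\Psi+O(\kappa)$, and $t\Psi/\kappa$ is bounded in $C^4$. Hence $t\Psi/\kappa\to\pa_z^{-1}\vartheta_{\neq}$ in $C^1_{\rm loc}$, locally uniformly in $\tau\in(0,M]$. As $\pa_\tau=\frac t\kappa\pa_t$, we can pass to the limit in the time-integrated first equation of \eqref{eq:prof}. This gives \eqref{eq:slow}.

\emph{Part (2).} Let $\vartheta$ be a limit as in part (1). Put $\Phi=\pa_z^{-1}\vartheta_{\neq}$ and $D_\tau=\pa_\tau+\{\Phi,\cdot\}$, so that $D_\tau\vartheta=0$. We differentiate this equation and use $\pa_z\Phi=\vartheta-\bar\vartheta$:
\begin{equation}\label{eq:z}
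D_\tau\pa_z\vartheta=-\{\vartheta-\bar\vartheta,\vartheta\}=-\bar\vartheta'\,\pa_z\vartheta .
\end{equation}
Follow the trajectory which starts at the point in the hypothesis. By \eqref{eq:z}, $\pa_z\vartheta=0$ along it. There, $a_1=\pa_y\vartheta$ and $a_2=\pa_z^2\vartheta$ satisfy
\begin{align*}
D_\tau a_1&=-\{\pa_y\Phi,\vartheta\}=(\bar\vartheta'-a_1)a_1,\\
D_\tau a_2&=-\bar\vartheta'a_2-\{\pa_z\Phi,\pa_z\vartheta\}=(a_1-2\bar\vartheta')a_2 .
\end{align*}
Thus $a_1$ stays negative and $a_2$ stays nonzero. The nonlocal term $\bar\vartheta'$ cancels in the equation for $Z=a_1^2|a_2|$. Since $|a_2|\le S$,
\[
D_\tau Z=|a_1|Z\ge S^{-1/2}Z^{3/2}.
\]
As $Z$ is finite on $[0,M]$, this forces $M\le2(S/Z(0))^{1/2}$.

Now choose $M=3(S/Z(0))^{1/2}$. If part (2) failed, there would be a sequence with $\kappa\to0$, $\nu e^{3M/\kappa}\le e^{-M/\kappa}$ and $\mathcal S\le S$ on $[0,e^{M/\kappa}]$. Part (1) would then give a contradiction. \qed

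\smallskip
Finally, let $\|\theta_*\|_{\cA_{\lambda_0}}\le\ep_0$, $\pa_x\theta_*\not\equiv0$, $\kappa=1/\log(e\nu^{-1/3})$ and $0<M<1$. By Theorem \ref{thm:main}, part (1) applies as $\nu\to0$. By \eqref{eq:z}, $\|\pa_z\vartheta(M)\|_{L^\infty}\ge e^{-SM}\|\pa_x\theta_*\|_{L^\infty}$. So at $t=e^{M/\kappa}$ we have $\|\omega\|_{L^\infty}\gtrsim\kappa t\approx\nu^{-M/3}/\log(1/\nu)$, as stated in the introduction.

\end{document}
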